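\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\clp}{\widehat{\mathcal{C}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mon}{\mathcal{M}}
\newcommand{\mat}[1]{\mathbf{#1}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\reaches}{\xrightarrow{*}}
\newcommand{\zreach}{\ensuremath{\Z\text{-}\mathrm{Reach}_{\cl}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\enc}[1]{\langle #1 \rangle}
\newcommand{\parag}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\tr}{tr}

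\begin{document}

\title[A Short Proof of the Trichotomy for Affine VASS]{A Short Proof of
  the Trichotomy for Integer Reachability in Affine Vector Addition
  Systems with States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{vector addition system, affine transformation, integer
  reachability, eigenvalue}


\begin{abstract}
  Affine vector addition systems with states are finite automata whose
  transitions apply affine maps to a tuple of counters. Blondin and
  Raskin determined the complexity of their integer reachability
  problem for every class of matrices: it is \NP-complete for classes
  of resets, \PSPACE-complete for the other classes of pseudo-transfers
  or of pseudo-copies, and undecidable in all remaining cases.

  We give a short proof of this trichotomy based on eigenvalues. Every
  class of the second kind has a matrix with eigenvalue $-1$, and a
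  trace computation shows that every class of the third kind has a
  matrix with an eigenvalue of modulus at least $3$. Each lower bound
  then follows by one direct reduction. Working with eigenvectors
  removes the need to control the contents of auxiliary counters, which
  accounts for most of the original proof.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A \emph{vector addition system with states (VASS)} is a finite
automaton whose transitions add constants to nonnegative counters. It
is a standard model of concurrency, and its reachability problem is
Ackermann-complete~\cite{LS19,CO21,Ler21}. \emph{Affine VASS} allow
updates $\vec{x} \leftarrow \mat{A}\vec{x} + \vec{b}$, and can thus
reset, transfer and copy counters. Resets alone make reachability
undecidable~\cite{AK76}. It is therefore useful to over-approximate
reachability by letting counters become negative. The resulting problem
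is called \emph{integer reachability}.

Its complexity depends on which matrices $\mat{A}$ are available.
Blondin and Raskin~\cite{BR21} introduced a notion of \emph{class} of
matrices, and proved that the problem is \NP-complete, \PSPACE-complete
or undecidable according to the shape of the matrices in the class. The
upper bounds and \NP-hardness come from earlier work~\cite{HH14,BHM18}.
The substance of their theorem lies in the two other lower bounds, which
must hold for \emph{every} class outside the easier cases.

The difficulty is that a class need not offer any convenient operation
in isolation. A matrix that doubles one counter may also write into
other counters, whose contents then disturb the next doubling. The proof
in~\cite{BR21} emulates sign flips, swaps and doubling on designated
counters, and keeps these side effects under control.

\parag{Contribution} We prove the full trichotomy without any analysis
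of side effects. Along an eigenvector, a matrix acts exactly as a
scalar, whatever it does to the individual counters. So it suffices to
find suitable eigenvalues. The search is made easy by an identity which
lets us use arbitrary permutation matrices, at the price of taking a
power (Lemma~\ref{lem:perm}).

For \PSPACE-hardness, we find the eigenvalue $-1$. This covers sign
flips and swaps at once, since a swap negates the vector $(1,-1)$. It
also covers transfers and copies at once, since transposition preserves
eigenvalues. By comparison, \cite[Sect.~3.1]{BR21} introduces two notions
of implementing an operation, verifies four cases, and uses two
reductions, one of them taken from~\cite{BHMR21}.

For undecidability, we find an eigenvalue of modulus at least $3$, by
exhibiting matrices whose trace grows exponentially while their
dimension grows linearly. The trace is read off one product of block
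matrices. This replaces the most technical step
of~\cite{BR21}, its Lemma~3.8, where inductive estimates on an invariant
set of vectors show that one counter outgrows the noise in all the
others.

\parag{Related work} We keep several ideas of~\cite{BR21}. Storing tape
cells as signs, and detecting errors through absolute values, comes from
its Proposition~3.4, which builds on~\cite{BHM18}. The cube in our
Proposition~\ref{prop:minus} is a variant of its swap in three moves. In
our Proposition~\ref{prop:large}, the first step follows the plan of its
Proposition~3.7 and Lemma~A.1, and the second step uses the product with
fresh counters from its Lemma~3.8. The new element is the passage to
eigenvalues. No result of~\cite{BR21} is assumed.

The reduction from the Post correspondence problem follows
Reichert~\cite{Rei15}, and its encoding of words as numerals goes back
to Paterson~\cite{Pat70}. It is classical that affine maps with a large
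multiplier generate free semigroups (see, e.g., \cite[Lemma~2.1]{Bre06}).
Comparing trace and dimension is a standard tool for finite matrix
monoids (see, e.g., \cite{AGL26}). Later work has studied the same
classes under the continuous semantics~\cite{Bal24}, and has refined the
boundary between \NP\ and \PSPACE\ for transfers~\cite{KH26}. We know of
no earlier proof of the trichotomy other than that of~\cite{BR21}.

\parag{Structure of the paper} Section~\ref{sec:preliminaries} recalls
the definitions, Section~\ref{sec:trichotomy} proves the trichotomy, and
Section~\ref{sec:conclusion} concludes. The bounds that~\cite{BR21}
takes from~\cite{HH14,BHM18} are reproved in
Appendix~\ref{sec:appendix}, so that the paper can be read on its own.

\section{Preliminaries}
\label{sec:preliminaries}

\parag{Notation} We write $[n]$ for $\{1,\ldots,n\}$, $\vec{e}_i$ for
the $i$-th unit vector, and $\mat{I}_n$ or $\mat{I}$ for the $n \times n$
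identity matrix. The block-diagonal matrix with blocks $\mat{A}$ and
$\mat{B}$ is written $\mat{A} \oplus \mat{B}$. Eigenvalues are taken over
the complex numbers. Their sum, with multiplicities, is the trace
$\tr \mat{A}$.

\parag{Affine VASS} An \emph{affine VASS} $\V = (d,Q,T)$ has $d \geq 1$
counters, a finite set $Q$ of control-states, and a finite set
$T \subseteq Q \times \Z^{d \times d} \times \Z^d \times Q$ of
transitions. Its \emph{configurations} are the pairs $p(\vec{u})$ with
$p \in Q$ and $\vec{u} \in \Z^d$. A transition $(p,\mat{A},\vec{b},q)$
leads from $p(\vec{u})$ to $q(\mat{A}\vec{u} + \vec{b})$, for every
$\vec{u} \in \Z^d$. A \emph{run} is a finite, possibly empty, sequence of
such steps. We write $p(\vec{u}) \reaches q(\vec{v})$ if some run leads
from $p(\vec{u})$ to $q(\vec{v})$.

\parag{Classes of matrices} Following~\cite{BR21}, a \emph{class} is a
set $\cl$ of square integer matrices that contains all identity matrices
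and is closed under:
\begin{itemize}
\item \emph{products} of matrices of equal dimension;
\item \emph{extension}, $\mat{A} \mapsto \mat{A} \oplus \mat{I}_n$;
\item \emph{renaming}, $\mat{A} \mapsto \mat{P}\mat{A}\mat{P}^{-1}$,
  where $\mat{P}$ is a permutation matrix.
\end{itemize}
A class is also closed under $\oplus$, because $\mat{A} \oplus \mat{B} =
(\mat{A} \oplus \mat{I})(\mat{I} \oplus \mat{B})$ and the last factor is
a renaming of $\mat{B} \oplus \mat{I}$. The transposes of the matrices
of a class again form a class.

\parag{Classes of interest} Consider a square matrix with entries in
$\{-1,0,1\}$. It is a \emph{pseudo-transfer} matrix if no column has two
nonzero entries, and a \emph{pseudo-copy} matrix if no row has two
nonzero entries. It is a \emph{reset} matrix if it is diagonal with
entries in $\{0,1\}$. Pseudo-transfer matrices are exactly those that
map $\{\vec{0}, \pm\vec{e}_1, \ldots, \pm\vec{e}_d\}$ into itself, and
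pseudo-copy matrices are their transposes. Each of the three families is
thus closed under products.

\parag{Reachability problem} Fix a class $\cl$. An instance of the
\emph{integer reachability problem} \zreach\ consists of an affine VASS,
all of whose matrices are promised to lie in $\cl$, and two
configurations $p(\vec{u})$ and $q(\vec{v})$. The question is whether
$p(\vec{u}) \reaches q(\vec{v})$. Numbers are written in binary, and
hardness refers to polynomial-time many-one reductions.

\section{The complexity trichotomy through eigenvalues}
\label{sec:trichotomy}

In this section we prove the theorem of Blondin and Raskin:

\begin{thm}[{\cite[Thm.~3.1]{BR21}}]\label{thm:trichotomy}
  For every class $\cl$, the problem \zreach\ is:
  \begin{enumerate}[(i)]
  \item \NP-complete if all matrices of $\cl$ are reset matrices;
  \item \PSPACE-complete if they are not all reset matrices, but are
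    all pseudo-transfer matrices or all pseudo-copy matrices;
  \item undecidable in every other case.
  \end{enumerate}
\end{thm}

As in~\cite{BR21}, we start from the following earlier bounds. A proof
is recalled in Appendix~\ref{sec:appendix}.

\begin{prop}[\cite{HH14,BHM18}]\label{prop:known}
  \zreach\ is \NP-complete for every class of reset matrices. It is in
  \PSPACE\ for every class of pseudo-transfer matrices and every class of
  pseudo-copy matrices.
\end{prop}

This leaves the lower bounds of (ii) and (iii). Both use the next lemma.
Let $\clp$ be the set of all products $\mat{P}\mat{A}$, where
$\mat{A} \in \cl$ and $\mat{P}$ is a permutation matrix of the same
dimension.

\begin{lem}\label{lem:perm}
  Let $\cl$ be a class. Then $\clp$ is a class that contains $\cl$ and
  all permutation matrices. Moreover, if $\mat{A} \in \cl$ and $\mat{P}$
  is a permutation matrix of order $m$, then
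  $(\mat{P}\mat{A})^m \in \cl$.
\end{lem}

\begin{proof}
  Clearly $\clp$ contains $\cl$ and the permutation matrices. It is
  closed under products, and hence under renaming, since
  $(\mat{P}\mat{A})(\mat{R}\mat{B}) =
  \mat{P}\mat{R} \cdot (\mat{R}^{-1}\mat{A}\mat{R})\mat{B}$. It is
  closed under extension since $(\mat{P}\mat{A}) \oplus \mat{I} =
  (\mat{P} \oplus \mat{I})(\mat{A} \oplus \mat{I})$. Finally, if
  $\mat{P}^m = \mat{I}$, then
  \[
    (\mat{P}\mat{A})^m =
    (\mat{P}\mat{A}\mat{P}^{-1}) (\mat{P}^2\mat{A}\mat{P}^{-2}) \cdots
    (\mat{P}^m\mat{A}\mat{P}^{-m}) \in \cl. \qedhere
  \]
\end{proof}

\subsection{PSPACE-hardness}

We first find the eigenvalue $-1$, and then use it to simulate a tape.

\begin{prop}\label{prop:minus}
  Suppose that a class $\cl$ contains a pseudo-transfer or pseudo-copy
  matrix $\mat{A}$ which is not a reset matrix. Then some matrix of
  $\cl$ has eigenvalue $-1$.
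\end{prop}

\begin{proof}
  Transposing the whole class preserves eigenvalues, so we may assume
  that $\mat{A}$ is a pseudo-transfer matrix. As it is not a reset
  matrix, there is an index $j$ with
  $\mat{A}\vec{e}_j \notin \{\vec{0}, \vec{e}_j\}$. Write
  $\mat{A}\vec{e}_j = \varepsilon\vec{e}_i$ with $\varepsilon = \pm 1$.
  If $i = j$, then $\varepsilon = -1$ and we are done.

  Otherwise, let $k$ be the new index in $\mat{A} \oplus \mat{I}_1$, and
  let $\mat{P}$ be the permutation matrix of the $3$-cycle
  $\vec{e}_i \mapsto \vec{e}_k \mapsto \vec{e}_j \mapsto \vec{e}_i$. The
  matrix $\mat{M} = \mat{P}(\mat{A} \oplus \mat{I}_1)$ satisfies
  \[
    \mat{M}\vec{e}_j = \varepsilon\vec{e}_k
    \qquad\text{and}\qquad
    \mat{M}\vec{e}_k = \vec{e}_j.
  \]
  If $\varepsilon = 1$, then $\mat{M}^3$ negates $\vec{e}_j - \vec{e}_k$.
  If $\varepsilon = -1$, then $\mat{M}^6$ negates $\vec{e}_j$. By
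  Lemma~\ref{lem:perm}, $\mat{M}^3$ lies in $\cl$, and hence so does
  $\mat{M}^6$.
\end{proof}

\begin{prop}\label{prop:pspace}
  If some matrix of a class $\cl$ has eigenvalue $-1$, then \zreach\ is
  \PSPACE-hard.
\end{prop}

\begin{proof}
  Consider a machine with finitely many states and $n$ cells, each
  holding $1$ or $-1$, where $n$ is given in unary. A rule
  $(s,i,a,b,s')$ applies in state $s$ if cell $i$ holds $a$; it writes
  $b$ in that cell and moves to $s'$. It is \PSPACE-hard to decide
  whether such a machine can go from a state $p$ to a state $q$, with
  all cells holding $1$ at both ends. This is the acceptance problem for
  linear bounded automata~\cite{HU79}: encode the tape in binary, keep
  the head position in the state, write the input at the start, and
  erase the tape upon acceptance.

  We first simulate the machine by an affine VASS $\V$ that may negate
  counters. Its control-states are those of the machine and a new state
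  $r$. Its counters are $y_1,\ldots,y_n,z$. Each rule $(s,i,a,b,s')$
  becomes a transition from $s$ to $s'$ with the update
  \[
    y_i \leftarrow ab\,(y_i + a), \qquad z \leftarrow z + 1.
  \]
  We add a transition from $q$ to $r$ that changes no counter and, for
  each $i \in [n]$, a loop on $r$ that decrements both $y_i$ and $z$. We
  claim that $p(1,\ldots,1,n) \reaches r(\vec{0})$ if and only if the
  machine has the required computation.

  Let $\delta = z - \sum_i |y_i|$, which is initially $0$. The
  transition of a rule adds $1 + |y_i| - |y_i + a| \geq 0$ to $\delta$.
  For $y_i \neq 0$, this amount is zero exactly when $y_i$ has sign $a$.
  In that case the new value of $y_i$ is $b(|y_i| + 1)$, which is
  nonzero and has sign $b$. By induction, a run that avoids $r$ ends
  with $\delta = 0$ if and only if its rules form a computation of the
  machine, and then each $y_i$ is nonzero and its sign is the content of
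  cell $i$. Now, leaving $q$ for $r$ allows us to reach $r(\vec{0})$
  exactly when all $y_i \geq 0$ and $z = \sum_i y_i$, that is, when all
  $y_i \geq 0$ and $\delta = 0$. This proves the claim.

  It remains to obtain a system with matrices in $\cl$. Fix a
  $d \times d$ matrix $\mat{F} \in \cl$ with eigenvalue $-1$. Since
  $\mat{F} + \mat{I}$ is a singular integer matrix, there is a nonzero
  $\vec{v} \in \Z^d$ with $\mat{F}\vec{v} = -\vec{v}$. Replace each
  counter $x$ of $\V$ by a block $\vec{x}$ of $d$ counters, and replace
  the updates
  \[
    x \leftarrow x + c \ \text{ and } \ x \leftarrow -x + c
    \qquad\text{by}\qquad
    \vec{x} \leftarrow \vec{x} + c\vec{v} \ \text{ and } \
    \vec{x} \leftarrow \mat{F}\vec{x} + c\vec{v},
  \]
  respectively. The new matrices are direct sums of copies of
  $\mat{I}_d$ and $\mat{F}$, so they lie in $\cl$. The encoding
  $x \mapsto x\vec{v}$ is injective and commutes with the updates, so
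  applying it to the source and target preserves the answer. As
  $\mat{F}$ and $\vec{v}$ are fixed, the reduction takes polynomial
  time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}~(i) and~(ii)]
  Proposition~\ref{prop:known} gives (i) and the upper bound of (ii).
  Propositions~\ref{prop:minus} and~\ref{prop:pspace} give the lower
  bound of (ii).
\end{proof}

\subsection{Undecidability}

We now find a large eigenvalue, and then use it as the base of a
numeration system.

\begin{prop}\label{prop:large}
  Suppose that a class $\cl$ contains a matrix which is not
  pseudo-transfer and a matrix which is not pseudo-copy. Then some
  matrix of $\cl$ has an eigenvalue $\lambda$ with $|\lambda| \geq 3$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:perm}, every matrix of $\clp$ has a positive power
  in $\cl$. So it suffices to find such an eigenvalue in the class
  $\clp$, where rows and columns can be permuted independently.

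  Given two matrices of $\clp$, split off their first row and column:
  \[
    \mat{A} = \begin{pmatrix} a & \vec{r} \\ \vec{c} & \mat{D} \end{pmatrix},
    \qquad
    \mat{A}' = \begin{pmatrix} a' & \vec{r}' \\ \vec{c}' & \mat{D}' \end{pmatrix}.
  \]
  (In dimension $1$, the blocks other than the corner are empty.) We
  multiply them so that they share only their first counter:
  \begin{equation}\label{eq:star}
    \mat{A} \star \mat{A}' :=
    \begin{pmatrix}
      a       & \vec{r} & \mat{0} \\
      \vec{c} & \mat{D} & \mat{0} \\
      \mat{0} & \mat{0} & \mat{I}
    \end{pmatrix}
    \begin{pmatrix}
      a'       & \mat{0} & \vec{r}' \\
      \mat{0}  & \mat{I} & \mat{0}  \\
      \vec{c}' & \mat{0} & \mat{D}'
    \end{pmatrix}
    =
    \begin{pmatrix}
      aa'       & \vec{r} & a\vec{r}'       \\
      a'\vec{c} & \mat{D} & \vec{c}\vec{r}' \\
      \vec{c}'  & \mat{0} & \mat{D}'
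    \end{pmatrix}.
  \end{equation}
  The two factors arise by extension and renaming, so
  $\mat{A} \star \mat{A}' \in \clp$.

  \smallskip\noindent\emph{Step 1: some matrix of $\clp$ has an entry of
  absolute value at least $2$.} Suppose that all entries are in
  $\{-1,0,1\}$. A matrix which is not pseudo-copy then has two nonzero
  entries in one row. Permuting rows and columns gives
  $\mat{A} \in \clp$ with $a \neq 0$ and $\vec{r} \neq \vec{0}$. The
  first row $(a^2, \vec{r}, a\vec{r})$ of $\mat{A} \star \mat{A}$ has at
  least three entries in $\{-1,1\}$, so two of them are equal. Likewise,
  starting from a matrix which is not pseudo-transfer, the first column
  $(a^2, a\vec{c}, \vec{c})$ in~\eqref{eq:star} has two equal nonzero
  entries. Extension pads this row and this column with zeros. After
  extending and permuting, we thus have two matrices of $\clp$ of equal
  dimension, whose first row and first column are respectively of the
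  form
  \[
    (\alpha, \alpha, \vec{x}, \vec{0})
    \quad\text{and}\quad
    (\beta, \beta, \vec{0}, \vec{y}),
    \qquad \alpha, \beta \in \{-1,1\},
  \]
  with matching block lengths. Their product has the entry
  $2\alpha\beta = \pm 2$, a contradiction.

  \smallskip\noindent\emph{Step 2: a large trace.} Move the entry from
  Step~1 to the top left corner. This gives a $d \times d$ matrix
  $\mat{A} \in \clp$ with $|a| \geq 2$. Let $\mat{A}_1 = \mat{A}$ and
  $\mat{A}_{m+1} = \mat{A}_m \star \mat{A}$. By~\eqref{eq:star}, the
  diagonal of $\mat{A}_m$ consists of $a^m$ followed by $m$ copies of
  the diagonal of $\mat{D}$. Hence
  \[
    \tr \mat{A}_m = a^m + m \tr \mat{D}
    \qquad\text{and}\qquad
    \dim \mat{A}_m = 1 + m(d-1).
  \]
  For large $m$, we have $|\tr \mat{A}_m| \geq 3 \dim \mat{A}_m$. Since
  the trace is a sum of $\dim \mat{A}_m$ eigenvalues, one of them has
  modulus at least $3$.
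\end{proof}

\begin{prop}\label{prop:undec}
  If some matrix of a class $\cl$ has an eigenvalue $\lambda$ with
  $|\lambda| \geq 3$, then \zreach\ is undecidable.
\end{prop}

\begin{proof}
  Let $\mat{A} \in \cl$ be such a matrix, of dimension $d$. Fix a
  nonzero complex row vector $\vec{\varphi}$ with
  $\vec{\varphi}\mat{A} = \lambda\vec{\varphi}$, and an index $j$ with
  $\vec{\varphi}\vec{e}_j \neq 0$. For a word $w = w_1 \cdots w_n$ over
  the digits $\{1,2\}$, let
  \[
    g_w(X) = \sum_{i=1}^{n} w_i X^{n-i}
    \qquad\text{and}\qquad
    \enc{w} = g_w(\mat{A})\,\vec{e}_j \in \Z^d.
  \]
  The empty word has code $\vec{0}$, and
  $\enc{wu} = \mat{A}^{|u|}\enc{w} + \enc{u}$ for all words $w$ and $u$.

  Distinct words $w$ and $w'$ have distinct codes. Indeed, since $0$ is
  not a digit, $h = g_w - g_{w'}$ is a nonzero polynomial. Its
  coefficients are integers between $-2$ and $2$. If $k$ is its degree,
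  then
  \[
    |h(\lambda)| \geq
    |\lambda|^k - 2\,\frac{|\lambda|^k - 1}{|\lambda| - 1} \geq 1,
  \]
  and so $\vec{\varphi}(\enc{w} - \enc{w'}) =
  h(\lambda)\,\vec{\varphi}\vec{e}_j \neq 0$.

  We reduce from the Post correspondence problem, which is
  undecidable~\cite{Pos46}: given pairs
  $(u_1,v_1), \ldots, (u_m,v_m)$ of words over $\{1,2\}$, is there a
  nonempty sequence $i_1,\ldots,i_\ell$ with
  $u_{i_1} \cdots u_{i_\ell} = v_{i_1} \cdots v_{i_\ell}$? Take two
  control-states $p,q$ and two blocks $\vec{x},\vec{y}$ of $d$ counters.
  For each $i \in [m]$, add a transition from $p$ to $p$ and one from
  $p$ to $q$, both with the update
  \[
    \vec{x} \leftarrow \mat{A}^{|u_i|}\vec{x} + \enc{u_i},
    \qquad
    \vec{y} \leftarrow \mat{A}^{|v_i|}\vec{y} + \enc{v_i}.
  \]
  Its matrix $\mat{A}^{|u_i|} \oplus \mat{A}^{|v_i|}$ lies in $\cl$. For
  each $t \in [d]$, add two loops on $q$, which add and subtract
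  $(\vec{e}_t, \vec{e}_t)$. This system is computable from the pairs,
  since $\mat{A}$ and $j$ are fixed.

  The vectors with which a run from $p(\vec{0},\vec{0})$ can enter $q$
  are exactly the pairs $(\enc{u_{i_1} \cdots u_{i_\ell}},
  \enc{v_{i_1} \cdots v_{i_\ell}})$ with $\ell \geq 1$. The loops lead
  from $q(\vec{x},\vec{y})$ to $q(\vec{0},\vec{0})$ exactly when
  $\vec{x} = \vec{y}$. As distinct words have distinct codes,
  $p(\vec{0},\vec{0}) \reaches q(\vec{0},\vec{0})$ if and only if the
  instance has a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}~(iii)]
  A class covered by neither (i) nor (ii) satisfies the hypothesis of
  Proposition~\ref{prop:large}, so Proposition~\ref{prop:undec} applies.
\end{proof}

The proof also shows that eigenvalues alone determine the complexity:

\begin{cor}\label{cor:spectrum}
  Let $\Lambda$ be the set of all eigenvalues of the matrices of a class
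  $\cl$. Then \zreach\ is \NP-complete if $\Lambda \subseteq \{0,1\}$,
  undecidable if $\Lambda$ has an element of modulus greater than $1$,
  and \PSPACE-complete otherwise.
\end{cor}

\begin{proof}
  In case (i) of Theorem~\ref{thm:trichotomy}, we have
  $\Lambda \subseteq \{0,1\}$. In case (ii), we have $-1 \in \Lambda$ by
  Proposition~\ref{prop:minus}, and all eigenvalues have modulus at most
  $1$ because each matrix has finitely many distinct powers. In case
  (iii), Proposition~\ref{prop:large} gives an eigenvalue of modulus at
  least $3$.
\end{proof}

\section{Conclusion and further work}
\label{sec:conclusion}

Each of the two lower bounds of Blondin and Raskin is caused by a single
eigenvalue: $-1$ yields \PSPACE-hardness, and an eigenvalue outside the
closed unit disk yields undecidability. The closure properties of a
class produce these eigenvalues whenever the shape of its matrices does
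not rule them out.

We have not revisited the other results of~\cite{BR21}, on nonnegative
counters and on fixed systems. Our reductions make essential use of
negative values, since an eigenvector such as $(1,-1)$ leaves the
nonnegative orthant. It would be interesting to know whether eigenvalues
can also shorten the classifications for nonnegative
counters~\cite{BR21} and for the continuous semantics~\cite{Bal24}.

\appendix
\section{Appendix}
\label{sec:appendix}

\subsection{Details for the proof of Proposition~\ref{prop:known}}

Nothing in this appendix is new. The graph below and its use for resets
come from~\cite[Thms.~3.1 and~5.3]{BHMR21}. We use one standard fact of
integer programming~\cite{Pap81}: if a system of $d$ linear equations in
$k$ unknowns, whose coefficients and constants are integers of absolute
value at most $a$, has a solution over $\N$, then it has one with all
entries at most $k(da)^{2d+1}$.

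\parag{\NP-hardness} Given a subset sum instance $a_1,\ldots,a_n$ with
target $b$, take one counter and a chain of $n$ steps, the $i$-th of
which adds either $0$ or $a_i$. Ask whether the chain can be traversed
from value $0$ to value $b$. Only the identity matrix is used.

\parag{Short runs} Consider an instance $\V = (d,Q,T)$, $p(\vec{u})$,
$q(\vec{v})$. We may assume $\vec{u} = \vec{0}$, by adding a new initial
state with a transition that adds $\vec{u}$. ``Exponential'' will mean
at most $2^{\mathrm{poly}(n)}$, where $n$ is the size of the instance.
Let $\mon$ be the monoid of all $d \times d$ reset, pseudo-transfer or
pseudo-copy matrices, according to the case. It has at most $3^{d^2}$
elements.

Successive updates $(\mat{A}_1,\vec{b}_1), \ldots,
(\mat{A}_\ell,\vec{b}_\ell)$ send $\vec{0}$ to
$\sum_{i=1}^{\ell} \mat{M}_i\vec{b}_i$, where $\mat{M}_\ell = \mat{I}$ and
$\mat{M}_{i-1} = \mat{M}_i\mat{A}_i$. Accordingly, define a graph on
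$Q \times \mon$ with an edge of weight $\mat{M}\vec{b}$ from
$(s,\mat{M}\mat{A})$ to $(s',\mat{M})$, for each
$(s,\mat{A},\vec{b},s') \in T$ and $\mat{M} \in \mon$. Runs from
$p(\vec{0})$ to $q(\vec{v})$ correspond to paths of the same length, and
of total weight $\vec{v}$, from $\{p\} \times \mon$ to $(q,\mat{I})$.
Call these paths \emph{witnesses}.

If there is a witness, then there is one of exponential length. To see
this, let $N$ be the number of vertices, and let $W \geq 1$ be an
exponential bound on the absolute values of the entries of $\vec{v}$ and
of all edge weights. Cut a witness at its first visit to each vertex,
and delete simple cycles from each of the at most $N$ pieces until that
piece repeats no vertex. The remaining path $\pi$ has length less than
$N^2$, has the same endpoints, and visits the same vertices. The deleted
cycles have $k \leq (2NW+1)^d$ distinct weights
$\vec{z}_1,\ldots,\vec{z}_k$, and the system
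\[
  x_1\vec{z}_1 + \cdots + x_k\vec{z}_k = \vec{v} - \mathrm{weight}(\pi)
\]
has a solution over $\N$. By the fact above with $a = N^2W$, it has a
solution with exponential entries. For each $j$, insert into $\pi$ a
deleted cycle of weight $\vec{z}_j$, repeated $x_j$ times. The result is
a witness of exponential length.

\parag{Membership in \PSPACE} Guess a run of exponential length one step
at a time. After $\ell$ steps, the counters have absolute value at most
$\ell W$, so polynomial space suffices. Savitch's theorem removes the
nondeterminism.

\parag{Membership in \NP} For reset matrices, the set of ones on the
diagonal of $\mat{M}_i$ can only grow with $i$. So a witness involves at
most $d+1$ matrices, and at most $(d+1)|T|$ distinct edges. Guess the
first vertex of a witness of exponential length, its edges, and their
multiplicities in binary. Check that the total weight is $\vec{v}$, and
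that the edges can be ordered into a path from that vertex to
$(q,\mat{I})$. By Euler's criterion, the latter is a test of degrees and
connectivity, and takes polynomial time. \qed

\end{document}
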